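\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\allowdisplaybreaks[3]

\begin{document}

\title{Short Exponential Sums Related to Dihedral Forms\\ and the Divisor Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear exponential sums of length $\Delta$ near $M$ whose weights are the coefficients of a dihedral Maass form, the coefficients of a holomorphic dihedral form, or the values of the divisor function. After removing a main term in the last case, we obtain the bound $M^{1/4+\eps}\Delta^{1/4}+\Delta M^{-1/4+\eps}$, uniformly in the frequency. This improves on the Weyl type bound $\Delta^{1/6}M^{1/3+\eps}$, and it is essentially best possible for $M^{2/3}\leqslant\Delta\leqslant M^{3/4}$.

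As an application, the classical error term $k^{2/3}M^{1/3+\eps}$ for long sums twisted by $e(nh/k)$ is reduced to $k^{1/3}M^{1/3+\eps}$.

We also show that a power saving, again uniform in the frequency, persists in all intervals of length $M^{1/3-\delta}$, that is, below Voronoi's exponent.
\end{abstract}

\section{Introduction and the main results}

\subsection{Dihedral forms and the divisor function}

Throughout, $t(n)$ is a fixed sequence of one of the following two kinds.
\begin{enumerate}
\item The normalized Fourier coefficients of a dihedral cuspidal newform, either holomorphic or a Maass form of weight zero. Thus
\[t(n)=\sum_{N\mathfrak a=n}\xi(\mathfrak a),\]
where $\xi$ is a unitary Hecke character of a quadratic field $K$.
\item The divisor function $d(n)$. Here we put $K=\mathbb Q\times\mathbb Q$ and speak of the split case.
\end{enumerate}
The forms of the first kind were constructed by Hecke \cite{Hecke} and Maass \cite{Maass}. In both cases $t(n)\ll n^\eps$. The main terms will be expressed through
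\[P_k(x)=\begin{cases}0&\text{for a cusp form,}\\
k^{-1}\left(\log x+2\gamma_0-2\log k\right)&\text{for the divisor function,}\end{cases}\]
where $\gamma_0$ is Euler's constant.

\subsection{Objects of study and motivation}

Let $M\in\left[2,\infty\right[$, $\Delta\in\left[1,M\right]$ and $\alpha\in\mathbb R$. By Dirichlet's theorem we may write
\begin{equation}\label{dirichlet}
\alpha=\frac hk+\eta,\quad(h,k)=1,\quad1\leqslant k\leqslant\Delta^{1/2},\quad|\eta|\leqslant k^{-1}\Delta^{-1/2}.
\end{equation}
For any such choice we put
\[\mathcal E(M,\Delta;\alpha)=\sum_{M\leqslant n\leqslant M+\Delta}t(n)\,e(n\alpha)-\int_M^{M+\Delta}P_k(x)\,e(\eta x)\dd x.\]
For a cusp form this is just the short exponential sum. Two basic questions are how large it can be, and how small $\Delta$ can be taken if there is to be cancellation for every $\alpha$.

For holomorphic cusp forms, Ernvall-Hyt\"onen and Karppinen \cite{EHK} obtained the bound $\Delta^{1/6}M^{1/3+\eps}$, which is non-trivial for $\Delta\geqslant M^{2/5+\eps}$. J\"a\"asaari and Vesalainen \cite{JV}, whose paper is our starting point, extended it to all $\Delta\ll M^{2/3}$ and proved an analogue for Maass forms. They also discussed the conjecture that the sums of length $M^{1/2}$ are $\ll M^{1/4+\eps}$. Those papers treat level one, but their method rests on Voronoi summation and the size of the coefficients, and we know of no better explicit exponents for the sequences considered here. The same exponent $1/6$ appears in the bounds of Flaminio, Forni and Tanis \cite{FFT} for twisted horocycle integrals.

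For the divisor function, Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT} obtained a small power saving for $\Delta\geqslant M^{1/3+\eps}$, even for twists by nilsequences. They divide the lattice points near a hyperbola into arithmetic progressions. The progressions degenerate at $\Delta=M^{1/3}$, and they point out that they have no non-trivial estimate for shorter sums.

\subsection{The results: bounds for short sums with an application}

\begin{theorem}\label{main}
For $M\in\left[2,\infty\right[$, $\Delta\in\left[1,M\right]$ and $\alpha$ as in \eqref{dirichlet}, we have
\[\mathcal E(M,\Delta;\alpha)\ll M^{1/4+\eps}\,\Delta^{1/4}+k^{-1/2}\,\Delta\,M^{-1/4+\eps}.\]
In particular, uniformly in $\alpha\in\mathbb R$, the left-hand side is $\ll M^{1/4+\eps}\Delta^{1/4}$ for $\Delta\leqslant M^{2/3}$, and $\ll\Delta M^{-1/4+\eps}$ for $\Delta\geqslant M^{2/3}$.
\end{theorem}

The first term is smaller than $\Delta^{1/6}M^{1/3+\eps}$ by the factor $(M/\Delta)^{1/12}$. At $\Delta=M^{1/2}$ the exponent drops from $5/12$ to $3/8$. For the divisor function and the single frequency $\alpha=0$, the bound $M^{1/4+\eps}\Delta^{1/4}$ was proved by Ivi\'c and Zhai \cite{IZ} for $\Delta\ll M^{3/5}$.

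As in \cite{Ves,JV}, bounds for short sums can be used to control smoothing errors in long sums.

\begin{theorem}\label{rational}
Let $M\in\left[2,\infty\right[$, and let $h$ and $k$ be coprime integers with $1\leqslant k\leqslant M^{1/2}$. Then
\[\sum_{n\leqslant M}t(n)\,e\!\left(\frac{nh}k\right)=\int_0^MP_k(x)\dd x+O\bigl(k^{1/3}M^{1/3+\eps}\bigr).\]
\end{theorem}

The classical error term is $k^{2/3}M^{1/3+\eps}$, see \cite{Jutila}. For holomorphic cusp forms, the papers \cite{Ves,JV} give $k^{1/4}M^{3/8+\eps}$ when $M^{1/10}\ll k\ll M^{5/18}$. The error term of Theorem \ref{rational} is smaller than both of these.

\subsection{The results: sums shorter than the cube root}

Theorem \ref{main} becomes trivial at $\Delta=M^{1/3}$. The untwisted divisor problem has long been known beyond this point, see e.g.\ \cite{Huxley}. The next theorem passes it for all frequencies at once.

\begin{theorem}\label{below}
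There is an absolute constant $\delta\in\mathbb R_+$ such that
\[\mathcal E(M,\Delta;\alpha)\ll\Delta\,M^{-\delta}\]
for $M^{1/3-\delta}\leqslant\Delta\leqslant M$, uniformly in $\alpha\in\mathbb R$.
\end{theorem}

\subsection{$\Omega$-results}

The second term in Theorem \ref{main} reflects the resonance found in \cite{EHK}. In Theorem \ref{voronoi} below, take $h=0$ and $k=1$, fix $m$ with $t_+(m)\neq0$, and let $\alpha=(m/qM)^{1/2}$. Suppose that $M^{1/2+\eps}\leqslant\Delta\leqslant cM^{3/4}$ with $c$ small, and smooth the sum by a non-negative bump function. Then only the $m$th dual term is non-negligible, and it is $\asymp\Delta M^{-1/4}$. By partial summation, $\mathcal E(M,\Delta';\alpha)\gg\Delta M^{-1/4}$ for some $\Delta'\leqslant\Delta$. So Theorem \ref{main} is sharp, up to $M^\eps$, for $M^{2/3}\leqslant\Delta\leqslant M^{3/4}$. In \cite{EHK,JV} the sharp range begins at $M^{23/32}$.

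\subsection{Complements: the method and its limits}

Our sums are sums over lattice points close to a conic. We cut the conic into nearly straight arcs, as is customary since Voronoi (compare \cite{IM,MSTT}). Each arc carries a binary theta sum, which we bound through the successive minima of a lattice of rank four, in the manner of Davenport \cite{Davenport} and G\"otze \cite{Gotze}. What remains is an average of the kind studied by Eskin, Margulis and Mozes \cite{EMM}. We estimate it by attaching an integral quadratic polynomial to each bad arc and counting the possible discriminants.

In Theorem \ref{below} a straight arc contains at most about one lattice point, and the cancellation must come from longer, curved arcs. We detect it with a twelfth moment, in the spirit of Vinogradov's method. The decoupling theorems of \cite{BD,BDG} are used both for this moment and for an equidistribution estimate on a three-dimensional torus. The latter is related in spirit to \cite{BFLM}.

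The lattice structure is essential. Cusp forms of level one are never dihedral, and we prove nothing new about them. The conjectured bound $M^{1/4+\eps}$ at $\Delta=M^{1/2}$ also remains open. The constant $\delta$ is effective but small, and we do not compute it.

\subsection{Notation}

Implicit constants may depend on the sequence $t$ and on $\eps$, which is an arbitrarily small positive number that may change from line to line. The letter $c$ denotes positive absolute constants. We assume that $M$ is large, and call a quantity negligible if it is smaller than every fixed power of $M^{-1}$. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from a real number $x$ to the integers.

A \emph{weight} on $[M,M+\Delta]$ is a smooth function $w$ supported there and satisfying $w^{(j)}\ll_j\Delta^{-j}$. Given a weight and a reduced fraction $h/k$, we put $\eta=\alpha-h/k$ and
\[L=\frac M\Delta,\qquad S=\sum_nt(n)\,e(n\alpha)\,w(n),\qquad S_0=\int P_k(x)\,e(\eta x)\,w(x)\dd x.\]

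\section{Lattice sums and the Voronoi type summation formula}

Let $\OO$ be the ring of integers of $K$ and $d_K$ its discriminant. In the split case $\OO=\mathbb Z^2$ and $d_K=1$. We write
\[K\otimes\mathbb R=\mathbb R+\mathbb R\iota,\qquad\iota^2=\sigma=\operatorname{sgn}d_K.\]
For $v=x+\iota y$ we put $\Re v=x$, $\Im v=y$, $\bar v=x-\iota y$, $N(v)=v\bar v$ and $\Tr v=v+\bar v$. With $\sqrt{d_K}=\iota|d_K|^{1/2}$ we have $v-\bar v\in\sqrt{d_K}\,\mathbb Z$ for $v\in\OO$. If $v=re^{\iota\theta}$ with $r>0$, we write $\theta=\arg v$. In the split case $\iota=(-1,1)$ and $e^{\iota\theta}=(e^{-\theta},e^\theta)$.

By a \emph{piece} we mean a sequence
\[n\longmapsto\sum_{v\in\OO,\ N(v)=\nu n}\omega(\arg v)\,e(\ell(v)).\]
Here $\nu\in\mathbb Z_+$ and the additive map $\ell\colon\OO\to\mathbb Q$ are fixed. The function $\omega$ is smooth, has bounded derivatives, and is supported in an interval $J$ of length one. Only those $v$ which have an argument in $J$ are counted.

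For a dihedral form, $t$ is a finite linear combination of pieces. To see this, sort the ideals by narrow class, represent them by totally positive elements of fixed ideals, use a smooth partition of unity in $\arg v$ modulo units, and expand the congruence conditions in additive characters.

For $n\leqslant2M$, the divisor function is a sum of $O(\log M)$ pieces with $\nu=1$ and $\ell=0$. By symmetry we may then assume that $J$ meets $\left[0,\infty\right[$. We put $A=M^{1/2}e^{-\theta_0}$, where $\theta_0$ is the centre of $J$. The points $v=(a,b)$ with $ab\asymp M$ which occur in the piece then have $a\asymp A\ll M^{1/2}$.

\begin{theorem}\label{voronoi}
There is a fixed $q\in\mathbb Z_+$ such that, for $(h,k)=1$ and $g\in C_{\mathrm c}^\infty(\mathbb R_+)$,
\begin{multline*}
\sum_nt(n)\,e\!\left(\frac{nh}k\right)g(n)=\int P_k(x)\,g(x)\dd x\\
+\frac1k\sum_\pm\sum_{m=1}^\infty t_\pm(m)\,e\!\left(\mp\frac{h'm}{qk}\right)\int g(x)\,\mathcal B_\pm\!\left(\frac{4\pi\sqrt{mx/q}}k\right)\mathrm dx
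\end{multline*}
for some integer $h'$. Here $\mathcal B_+$ is a fixed linear combination of $J$- and $Y$-Bessel functions, and $\mathcal B_-$ is a fixed multiple of a $K$-Bessel function. In the split case $q=1$ and $t_\pm=d$. Otherwise $t_\pm$ belong to a fixed finite set of sequences, $t_\pm(m)\ll m^\eps$, and $t_+$ is a finite linear combination of pieces.
\end{theorem}

For the divisor function see Chapter 1 of \cite{Jutila}. For cusp forms see Appendix A of \cite{KMV}, and \cite{AC} for arbitrary cusps. The number $q$ is the level, and $t_\pm$ are the coefficients of one of the finitely many translates of the form under $\mathrm{SL}(2,\mathbb Z)$. These translates are again linear combinations of theta series of $K$ with congruence conditions \cite{Hecke,Maass}, which gives the last assertion.

The following quantities measure the number of significant dual terms and the size of a single one:
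\[\DD=k^2\left(\frac M{\Delta^2}+\frac{|\eta|M}\Delta+\eta^2\Delta\right),\qquad
\RR=\min\left\{\frac\Delta{k^{1/2}M^{1/4}},\frac1{k|\eta|}\right\}.\]
When $\eta=0$ we put $\RR=0$ instead. Note that
\begin{equation}\label{Dbound}
\DD\leqslant k^2\left(1+|\eta|\Delta\right)^2M\Delta^{-2}.
\end{equation}

\begin{lemma}\label{trivial-dual}
If $k\leqslant M^{1/2}$, then $S-S_0\ll M^\eps\bigl((\Delta\DD)^{1/2}+\RR\bigr)$.
\end{lemma}

\paragraph{Proof.} For $z\gg1$, both kernels are sums of two functions $z^{-1/2}e^{\pm iz}\Upsilon(z)$ with $z^j\Upsilon^{(j)}(z)\ll_j1$. So the $m$th dual term consists of integrals over $[M,M+\Delta]$ with phase $\eta x\pm2\sqrt{mx/q}/k$ and amplitude $\ll m^\eps k^{-1/2}(mM)^{-1/4}$.

Suppose first that $|\eta|\leqslant M^{3\eps}/\Delta$. Integration by parts restricts us to $m\ll M^{6\eps}k^2M\Delta^{-2}$. Absolute values then give $\ll M^{O(\eps)}kL^{1/2}\leqslant M^{O(\eps)}(\Delta\DD)^{1/2}$.

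Otherwise a term is negligible unless
\[\left|\frac{\sqrt m}{k\sqrt{qx}}-|\eta|\right|\leqslant M^\eps\left(\frac1\Delta+\Bigl(\frac{|\eta|}M\Bigr)^{1/2}\right)\]
for some $x\in[M,M+\Delta]$. This leaves $\ll1+M^\eps\DD$ values of $m$, all $\asymp k^2\eta^2M$. By the second derivative test each contributes
\[\ll M^\eps k^{-1/2}(mM)^{-1/4}\min\bigl\{\Delta,(M/|\eta|)^{1/2}\bigr\}\ll M^\eps\min\bigl\{(\Delta/\DD)^{1/2},\RR\bigr\},\]
and the lemma follows.

\section{Theorems on lattice points and exponential sums}

\begin{lemma}\label{measure}
Let $I$ be an interval of bounded length on which $\theta\ll\log M$. Let $\mathcal N$ be a set of non-zero integers of size $M^{O(1)}$, and let $0<\lambda\leqslant1$. Consider the set of $\theta\in I$ for which some $z\in\OO$ satisfies $N(z)\in\mathcal N$ and $|\Re(ze^{-\iota\theta})|\leqslant\lambda$. Its measure is
\[\ll M^\eps\lambda\sum_{n\in\mathcal N}|n|^{-1/2}.\]
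\end{lemma}

\paragraph{Proof.} Any such $z$ has coordinates of size $M^{O(1)}$, so there are $\ll M^\eps$ of them with a given norm $n$. For each one, $|n|^{-1/2}|\Re(ze^{-\iota\theta})|$ is a translate of $|\cos\theta|$, $|\sinh\theta|$ or $\cosh\theta$. It therefore contributes measure $\ll\lambda|n|^{-1/2}$.

\medskip
The next lemma is the arithmetic core of Theorem \ref{main}. It requires nothing of $\alpha$.

\begin{lemma}\label{discriminants}
Let $\alpha\in\mathbb R$, $H\in\mathbb R_+$ and $R\geqslant2$. The polynomials $f(X)=a_2X^2-a_1X+a_0$ with integer coefficients and
\[|a_2|\leqslant H,\qquad|f'(\alpha)|\leqslant R,\qquad|f(\alpha)|\leqslant H^{-1}\]
have only $O(R)$ distinct discriminants.
\end{lemma}

\paragraph{Proof.} The conditions define a symmetric box of volume $8R$. If it contains three independent integer points, then it contains $O(R)$ integer points, and we are done. Suppose that it does not.

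Give the polynomials $g$ of degree at most one the norm $\max\{H^{-1/2}|g'|,H^{1/2}|g(\alpha)|\}$. Its unit ball has area $4$. By Minkowski's second theorem there are independent integral $f_0$ and $f_1$ whose norms have product at most $1$, with $f_0$ the shorter. Both $f_0^2$ and $f_0f_1$ lie in the box. Hence every integer point of the box is a rational combination of these two, and so is $f_0$ times a rational polynomial of degree at most one. Its discriminant is then a perfect square. As it equals $f'(\alpha)^2-4a_2f(\alpha)\leqslant R^2+4$, there are $O(R)$ possibilities.

\medskip
The rest of this section is needed only for Theorem \ref{below}. We begin with a consequence of van der Corput's derivative test, Theorem 5.13 in \cite{Titchmarsh}.

\begin{lemma}\label{vdc}
Let $\rho$ be large, and let $f$ be real and smooth on an interval of length $\rho^{9/10}$. Suppose that one of the following holds on this interval.
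\begin{enumerate}
\item For some $i\in\{3,\ldots,10\}$ we have $|f^{(i)}|\asymp\lambda$, where $\rho^{-5/2}\leqslant\lambda\leqslant\rho^{-1/10}$.
\item For all $i\in\{2,\ldots,10\}$ we have $|f^{(i)}|\asymp\lambda_2\kappa^{i-2}$, where $\rho^{-1/10}<\lambda_2\leqslant\rho^3$ and $\rho^{-12/5}\leqslant\kappa\leqslant\rho^{-1/2}$.
\end{enumerate}
Then the sum of $e(f(j))$ over the integers of the interval is $\ll\rho^{9/10-c}$.
\end{lemma}

\paragraph{Proof.} In the first case put $I=2^{i-1}$. The test improves the trivial bound by the factor $\lambda^{1/(2I-2)}+\rho^{-9/(5I)}\lambda^{-1/(2I-2)}$, which is $\ll\rho^{-c}$ since $I\geqslant4$. The second case reduces to the first on taking the least $i$ with $\lambda_2\kappa^{i-2}\leqslant\rho^{-1/10}$.

\medskip
For a trigonometric polynomial $F$ with real frequencies, let $\|F\|_p^p$ be the mean value of $|F|^p$. The following is the discrete form of the decoupling theorems of Bourgain and Demeter \cite{BD} and of Bourgain, Demeter and Guth \cite{BDG}.

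\begin{theorem}\label{decoupling}
Let $0<\kappa<1$. The inequality $\|F\|_p^2\ll\kappa^{-\eps}\sum_I\|F_I\|_p^2$ holds in the following two situations. In both, $F_I$ is the part of $F$ for which the parameter $s$ lies in $I$, and $I$ runs over a partition into intervals of length $\asymp\kappa$.
\begin{enumerate}
\item The frequencies lie within $O(\kappa^n)$ of the curve $\{(s,\ldots,s^n):s\ll1\}$, where $n\in\{2,3\}$, and $p=n(n+1)$.
\item The frequencies lie within $O(\kappa^2)$ of the cone $\{\lambda(1,s,s^2):\lambda\asymp1,\ s\ll1\}$, and $p=6$.
\end{enumerate}
\end{theorem}

From now on $\epsilon_1=\ldots=\epsilon_6=1$ and $\epsilon_7=\ldots=\epsilon_{12}=-1$. Points of the plane are regarded as column vectors.

\begin{lemma}\label{mean-value}
Let $1\leqslant Z\leqslant Y$. Let $\mathcal X$ be a finite set of points $(y,r)$ with $|y|\leqslant Y$ and $|2r-\sigma y^2|\leqslant Z$, of which $m_j$ satisfy $j\leqslant y<j+1$. Then the system
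\[\sum_{i=1}^{12}\epsilon_ix_i=0,\qquad\sum_{i=1}^{12}\epsilon_ix_ix_i^{\mathsf T}=0\]
has $\ll Y^{1+\eps}Z\bigl(\sum_jm_j^2\bigr)^6$ solutions with all $x_i\in\mathcal X$.
\end{lemma}

\paragraph{Proof.} Let $F$ be the sum of the exponentials with frequencies $(y/Y,y^2/Y^2,2\sigma yr/Y^3)$, where $(y,r)\in\mathcal X$. The number of solutions is at most $\|F\|_{12}^{12}$. The frequencies lie within $ZY^{-2}$ of the twisted cubic, so we may decouple into $y$-intervals $I$ with integer endpoints and length $\asymp(YZ)^{1/3}$.

Let $G_I$ be obtained from $F_I$ by deleting the third coordinate of each frequency. Dropping an equation can only increase the number of solutions, so
\[\|F_I\|_{12}^{12}\leqslant\|G_I\|_{12}^{12}\leqslant\|G_I\|_\infty^6\,\|G_I\|_6^6\ll Y^\eps|I|^3\Bigl(\sum_{j\in I}m_j^2\Bigr)^6.\]
The last step uses the Cauchy--Schwarz inequality, and decoupling for the parabola into unit intervals. We take sixth roots and sum over $I$.

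\section{An estimate for smooth short sums}

Fix a small $\eps_0\in\mathbb R_+$. We call a reduced fraction $h/k$ \emph{exceptional} if $k\leqslant M^{1/2}$ and $\DD\leqslant M^{\eps_0}L^{1/2}$. Since $\Delta^{1/2}L^{1/4}=(M\Delta)^{1/4}$, Lemma \ref{trivial-dual} is good enough when there is such a fraction.

\begin{proposition}\label{no-exception}
If no fraction is exceptional, then $S\ll M^\eps(M\Delta)^{1/4}$.
\end{proposition}

We may assume that $\Delta\geqslant M^{1/3}$, since otherwise the claim is trivial. Thus
\[H=\Delta L^{-1/2}\geqslant1,\qquad\text{and}\qquad\frac\DD{L^{1/2}}=\frac{k^2}H+k^2|\eta|L^{1/2}+k^2\eta^2H.\]
It is enough to treat one piece. We may also take $\nu=1$ by passing to $(\nu M,\nu\Delta,\alpha/\nu)$. Indeed, a fraction $h/k$ for the new data gives the fraction $\nu h/k$ for the old data, and $\DD$ grows by at most a bounded factor.

\subsection{Theta sums and successive minima}

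Let $\phi\geqslant0$ be a fixed smooth function supported in $[-1,1]$ with integral $1$. Then $S=L^{1/2}\int\Theta(\theta)\dd\theta$, where $\theta$ stays within distance $1$ of $J$, and
\[\Theta(\theta)=\sum_{v\in\OO}w(N(v))\,\omega(\arg v)\,\phi\bigl(L^{1/2}(\arg v-\theta)\bigr)\,e\bigl(\alpha N(v)+\ell(v)\bigr).\]
Write $ve^{-\iota\theta}=x+\iota y$. The amplitude is supported in the box $x=M^{1/2}+O(\Delta M^{-1/2})$, $y\ll\Delta^{1/2}$, which has area $\asymp H$. Each derivative in $x$ costs $O(M^{1/2}\Delta^{-1})$, and each derivative in $y$ costs $O(\Delta^{-1/2})$.

For $\mathbf m=(u,u')\in\OO^2$ we put
\begin{gather*}
p=\Delta^{-1/2}u\,e^{-\iota\theta},\qquad p'=\Delta^{1/2}(\alpha u-u')\,e^{-\iota\theta},\\
\|\mathbf m\|_\theta=\max\bigl\{L^{1/2}|\Re p|,\ |\Im p|,\ L^{-1/2}|\Re p'|,\ |\Im p'|\bigr\}.
\end{gather*}
We expand $|\Theta|^2$ as a sum over pairs $v+u$ and $v$. For fixed $u$ the phase is $\alpha\Tr(v\bar u)$ plus a constant, and we apply Poisson summation in $v$. The dual variable $u'$ lies in $d_K^{-1}\OO$. After multiplying $(u,u')$ by $d_K$, we obtain
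\[|\Theta(\theta)|^2\ll H\sum_{\mathbf m\in\OO^2}\bigl(1+\|\mathbf m\|_\theta\bigr)^{-5}\ll H\prod_{i=1}^4\bigl(1+\mu_i^{-1}\bigr).\]
Here $\mu_1\leqslant\ldots\leqslant\mu_4$ are the successive minima of $\OO^2$ for this norm, attained at independent vectors $\mathbf m_1,\ldots,\mathbf m_4$. The unit ball has volume $\asymp1$, so $\mu_1\mu_2\mu_3\mu_4\asymp1$.

For $\mathbb R$-linear functions $\zeta$ and $\zeta'$ of $\mathbf m$, we write $[\zeta,\zeta']$ for the alternating form $\zeta(\mathbf m)\zeta'(\mathbf m')-\zeta(\mathbf m')\zeta'(\mathbf m)$. The form
\[\Tr[u,\bar u']=-2\bigl([\Re p,\Re p']-\sigma[\Im p,\Im p']\bigr)\]
is non-degenerate, integral on $\OO^2$, and $\ll\|\mathbf m\|_\theta\|\mathbf m'\|_\theta$. The vector $\mathbf m_1$ is not orthogonal to all four vectors, so $\mu_1\mu_4\gg1$. The span of $\mathbf m_1,\mathbf m_2$ is not orthogonal to that of $\mathbf m_1,\mathbf m_2,\mathbf m_3$, so $\mu_2\mu_3\gg1$. It follows that $\mu_2\mu_3\asymp1$, so that $\mu_2\ll1\ll\mu_3$, and
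\[\Theta(\theta)\ll H^{1/2}(\mu_1\mu_2)^{-1/2}.\]

Now $(LH)^{1/2}=(M\Delta)^{1/4}$, and trivially $\mu_1\geqslant M^{-O(1)}$. By a dyadic decomposition it suffices to prove the following for every $\tau$ below a small constant:
\begin{equation}\label{goal}
\operatorname{meas}\{\theta:\mu_1\mu_2\leqslant\tau,\ \Theta(\theta)\text{ is not negligible}\}\ll M^\eps\tau^{1/2}.
\end{equation}

\subsection{The polynomial attached to a bad arc}

Suppose that $\mu_1\mu_2\leqslant\tau$, and evaluate all brackets at $(\mathbf m_1,\mathbf m_2)$. The integer $\Tr[u,\bar u']$ is $O(\tau)$, and hence zero. We may therefore define $a_0,a_1,a_2\in\mathbb Z$ and $z\in\OO$ by
\[[u,\bar u]=a_2\sqrt{d_K},\quad2[u,\bar u']=a_1\sqrt{d_K},\quad[u',\bar u']=a_0\sqrt{d_K},\quad[u,u']=z.\]
They determine $\mathbf m_1\wedge\mathbf m_2$, so they do not all vanish. Pl\"ucker's relation for the four functions $u,\bar u,u',\bar u'$ reads
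\begin{equation}\label{plucker}
4N(z)=-d_K\,(a_1^2-4a_0a_2).
\end{equation}
With $f(X)=a_2X^2-a_1X+a_0$ we have
\begin{gather*}
[p,\bar p]=\sqrt{d_K}\,\frac{a_2}\Delta,\qquad[p,\bar p']=\sqrt{d_K}\,\frac{f'(\alpha)}2,\\
[p',\bar p']=\sqrt{d_K}\,\Delta f(\alpha),\qquad[p,p']=-ze^{-2\iota\theta}.
\end{gather*}
On the other hand, $[p,\bar p]=-2\iota[\Re p,\Im p]\ll\tau L^{-1/2}$, and the other three brackets are $\ll\tau L^{1/2}$. Moreover,
\begin{gather*}
\Re[p,p']=[\Re p,\Re p']+\sigma[\Im p,\Im p']\ll\tau,\\
\Im\bigl([p,p']-[p,\bar p']\bigr)=2[\Re p,\Im p']\ll\tau L^{-1/2}.
\end{gather*}
We conclude that
\begin{gather}
a_2\ll\tau H,\qquad f'(\alpha)\ll\tau L^{1/2},\qquad f(\alpha)\ll\tau H^{-1},\label{f-size}\\
\Re(ze^{-2\iota\theta})\ll\tau,\qquad2\Im(ze^{-2\iota\theta})+|d_K|^{1/2}f'(\alpha)\ll\tau L^{-1/2}.\label{z-size}
\end{gather}

\paragraph{The case $N(z)\neq0$.} By \eqref{plucker} and \eqref{f-size}, the discriminant of $f$ is a non-zero integer equal to $f'(\alpha)^2+O(\tau^2)$. Hence $|N(z)|\asymp f'(\alpha)^2\ll L$. By Lemma \ref{discriminants}, only $O(R)$ values of $N(z)$ of size at most $R^2$ can occur as $\theta$ varies. So the set $\mathcal N$ of all such values satisfies $\sum_{n\in\mathcal N}|n|^{-1/2}\ll\log M$. By \eqref{z-size} and Lemma \ref{measure}, these $\theta$ have measure $\ll M^\eps\tau$.

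\paragraph{The case $z=0$.} Now $f$ is non-zero and has discriminant zero. Thus $f=r(kX-h)^2$ with an integer $r\neq0$ and $(h,k)=1$. Since $|f(\alpha)|<1$, we have $k\neq0$, and we take $k\geqslant1$. The bounds \eqref{f-size} and \eqref{z-size} give
\[k^2\ll\tau H,\qquad k^2\eta^2\ll\tau H^{-1},\qquad k^2|\eta|\ll\tau L^{-1/2}.\]
So $h/k$ is exceptional, contrary to our assumption.

\medskip
When $K$ is a field there are no other cases, and Proposition \ref{no-exception} is proved.

\subsection{The split case}

For fixed $a\asymp A$, the amplitudes in $S$ and in $\Theta$ are smooth in $b$ at the scale $\Delta/A$. By Poisson summation, the sum over $b$ is negligible unless
\begin{equation}\label{type-one}
\|\alpha a\|\leqslant M^\eps A/\Delta.
\end{equation}

Suppose first that $A\leqslant(M\Delta)^{1/4}$, so that also $A\leqslant\Delta$. Here we bound $S$ directly. Consider the unimodular lattice of points $(\Delta^{-1/2}a,\Delta^{1/2}(\alpha a-l))$ with $a,l\in\mathbb Z$. By \eqref{Dbound} and the absence of exceptional fractions, its non-zero vectors have length $\gg L^{-1/4}$. It thus has $\ll R^2+RL^{1/4}$ non-zero points of length at most $R$. Taking $R\asymp M^\eps A\Delta^{-1/2}$, we get
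\[S\ll\frac\Delta A\left(R^2+RL^{1/4}\right)\ll M^{2\eps}(M\Delta)^{1/4}.\]

Now let $A>(M\Delta)^{1/4}$, so that $1\ll e^{2\theta}\asymp MA^{-2}\leqslant L^{1/2}$. It remains to prove \eqref{goal} for those $\theta$ with $z\neq0$ and $N(z)=0$. If $z=(z_1,0)$, then $\Re(ze^{-2\iota\theta})=z_1e^{2\theta}/2$, which contradicts \eqref{z-size}. So $z=(0,z_1)$, and \eqref{z-size} gives
\begin{equation}\label{isotropic}
z_1+f'(\alpha)\,e^{2\theta}\ll\tau L^{-1/2}MA^{-2}\leqslant\tau.
\end{equation}
In particular $f\neq0$. As before $f=r(kX-h)^2$ with $k\geqslant1$, and \eqref{f-size} shows that
\[|r|s^2\ll\tau,\qquad\text{where}\quad s=\max\{kH^{-1/2},k|\eta|H^{1/2}\}.\]
At most one fraction has $s<1/2$, so $h/k$ does not depend on $\theta$. We put $\mu=sA(M\Delta)^{-1/4}$.

We shall use the following fact twice. For any real $C$, the set of $\theta$ in an interval of bounded length for which $Ce^\theta$ lies within $\lambda$ of a non-zero integer has measure $O(\lambda)$.

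First, apply it to \eqref{isotropic} for each of the $O(\tau s^{-2})$ values of $r$. This bounds the measure in question by $O(\tau^2\mu^{-2})$.

Second, if $\Theta(\theta)$ is not negligible, then some $a=M^{1/2}e^{-\theta}+O(AL^{-1/2})$ satisfies \eqref{type-one}. Then $|k\eta a-m|\leqslant M^\eps kA/\Delta$ for an integer $m$. If $m=0$, then $\eta\ll M^\eps/\Delta$, and \eqref{Dbound} together with $k^2\leqslant H$ would make $h/k$ exceptional. So $m\neq0$. Both $kA/\Delta$ and $k|\eta|AL^{-1/2}$ are at most $\mu$. Hence $k\eta M^{1/2}e^{-\theta}$ lies within $O(M^\eps\mu)$ of $m$, and the measure is also $O(M^\eps\mu)$.

Since $\min\{\tau^2\mu^{-2},\mu\}\leqslant\tau^{2/3}$, this proves \eqref{goal} and completes the proof of Proposition \ref{no-exception}.

\section{Proof of Theorems \ref{main} and \ref{rational}}

\begin{proposition}\label{smooth}
Let $Q\geqslant\Delta^{1/2}$, and let $h/k$ be a reduced fraction with $k\leqslant Q$ and $k|\eta|\leqslant Q^{-1}$. Then
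\[S-S_0\ll M^\eps\bigl((M\Delta)^{1/4}+\RR+Q\bigr).\]
\end{proposition}

\paragraph{Proof.} If $h/k$ is exceptional, this follows from Lemma \ref{trivial-dual}, as $\eps_0$ is arbitrary. Suppose that it is not. Then $k>M^{1/2}$ or $\DD>L^{1/2}$. In either case integration by parts and \eqref{Dbound} give
\[S_0\ll\frac{\Delta\log(kM)}{k\,(1+|\eta|\Delta)}\ll(M\Delta)^{1/4}\log M.\]
So we need only bound $S$. If no fraction is exceptional, we use Proposition \ref{no-exception}.

Otherwise let $h_1/k_1\neq h/k$ be exceptional, and put $\eta_1=\alpha-h_1/k_1$. Lemma \ref{trivial-dual} for this fraction gives
\[S\ll M^\eps\left((M\Delta)^{1/4}+\min\left\{\frac\Delta{k_1}+\frac\Delta{k_1^{1/2}M^{1/4}},\frac1{k_1|\eta_1|}\right\}\right).\]
Since $1\leqslant|hk_1-h_1k|\leqslant k_1Q^{-1}+Qk_1|\eta_1|$, we have $k_1\geqslant Q/2$ or $k_1|\eta_1|\geqslant1/(2Q)$. In both cases the minimum is $O(Q)$.

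\paragraph{Proof of Theorem \ref{main}.} We use a smooth partition of unity whose intervals shrink geometrically towards $M$ and $M+\Delta$, as in \cite{EHK,JV}. It expresses the characteristic function of $[M,M+\Delta]$ as a sum of $O(\log M)$ weights, plus a bounded function supported within $O(1)$ of the endpoints. The latter contributes $O(M^\eps)$. To each weight we apply Proposition \ref{smooth} with the fraction in \eqref{dirichlet} and $Q=\Delta^{1/2}\leqslant(M\Delta)^{1/4}$.

\paragraph{Proof of Theorem \ref{rational}.} In the same way we reduce to $O(\log M)$ weights on intervals $[X,X+\Delta]$ with $1\leqslant\Delta\leqslant X\leqslant M$. Now $\eta=0$ and $\RR=0$. Put $U=k^{4/3}M^{1/3}$, so that $k\leqslant U^{1/2}\leqslant(kM)^{1/3}$.

If $\Delta\geqslant U$, then $k\leqslant X^{1/2}$, and Lemma \ref{trivial-dual} gives the error $M^\eps k(M/U)^{1/2}$. If $\Delta<U$, then Proposition \ref{smooth} with $Q=U^{1/2}$ gives the error $M^\eps((MU)^{1/4}+U^{1/2})$. Both are $\ll M^\eps(kM)^{1/3}$.

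\section{Proof of Theorem \ref{below}}

\subsection{Parameters and smoothing}

We put $V=M^{1/3}$, $\rho=M^{1/6}$, and
\[D=M^{c_1},\qquad Y=D^{c_2},\qquad Z=Y^{c_3},\qquad B=Z^5.\]
The absolute constants $c_1,c_2,c_3\in\mathbb R_+$ are chosen sufficiently small, in this order. We define $\delta$ by $Z=M^{3\delta}$.

For $\Delta>VZ$ the theorem follows from Theorem \ref{main}. So let $VM^{-\delta}\leqslant\Delta\leqslant VZ$. It suffices to prove that $\mathcal E\ll M^\eps V/Z$. Up to an error of this size, we may replace the sharp cutoff by $w(x)=W((x-M)/V)$, where $0\leqslant W\leqslant1$, the support of $W$ lies in $[0,Z]$, and $W^{(j)}\ll_jZ^j$. In this section $S$ and $S_0$ are formed with this $w$.

We call $\alpha$ \emph{major} if some fraction $h_1/k_1$ satisfies $k_1\leqslant D$ and $|k_1\alpha-h_1|\leqslant D/V$, and \emph{minor} otherwise. Such a fraction must equal the one in \eqref{dirichlet}, because $|hk_1-h_1k|<1$. For minor $\alpha$ we have $S_0\ll M^\eps VZ/D$. We must therefore bound $S-S_0$ for major $\alpha$, and $S$ for minor $\alpha$.

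\subsection{Near rational points}

Let $\alpha$ be major, and apply Theorem \ref{voronoi}. The terms with $\mathcal B_-$ are negligible, and so are those with $m>VD^4$. We claim that
\begin{equation}\label{dual-sum}
\sum_{m\leqslant X}t_+(m)\,e\!\left(-\frac{h'm}{qk}\pm\frac{2\sqrt{mx/q}}k\right)\ll V^{1-c}
\end{equation}
for $X\leqslant VD^4$ and $x\asymp M$. Given this, partial summation yields
\[S-S_0\ll M^\eps\,VZ\,M^{-1/4}\,V^{3(1-c)/4}\ll V/Z.\]

To prove \eqref{dual-sum}, we write it as a sum over $O(\rho^2D^5)$ lattice points and discard those with $m\leqslant\rho^{1.99}$.

In the split case, let $m=ab$, where by symmetry $b\geqslant a$. For each $a$ we group the values of $b$ into progressions $b+jk$ with $0\leqslant j<\rho^{9/10}$. This leaves over $O(\rho^{1.9}D^3)$ points. The factor $e(-h'm/k)$ is constant on each progression. The second case of Lemma \ref{vdc} applies, with $\lambda_2=\rho^3m^{1/2}kb^{-2}$ and $\kappa=k/b$.

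In the field case the points $v=v_1+\iota v_2$ satisfy $\rho^{0.995}\ll|v|\ll\rho D^2$, and
\[\frac{\partial^5}{\partial v_1^5}\sqrt{N(v)}=15\sigma\,v_1v_2^2\,(4v_1^2+3\sigma v_2^2)\,N(v)^{-9/2}.\]
We discard the $O(\rho^{1.99}D^4)$ points whose argument is within $\rho^{-1/100}$ of a zero of this expression. We group the others into progressions $v+jk^*$ with $0\leqslant j<\rho^{9/10}$, again leaving over $O(\rho^{1.9}D^3)$ points. Here $k^*$ is a fixed multiple of $k$ which makes all the periodic factors constant. On each progression $\arg v$ varies by $O(D\rho^{-0.09})$. The fifth derivative of the phase therefore has a constant order of magnitude there, and this lies between $\rho^{-1.1}$ and $\rho^{-0.9}$. The first case of Lemma \ref{vdc} applies.

In both cases the sum is $\ll\rho^{2-c}D^{O(1)}$. This proves \eqref{dual-sum} when $c_1$ is small.

\subsection{Away from rational points: small divisors}

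From now on $\alpha$ is minor. Dirichlet's theorem of order $V/D$ gives a denominator $k_0$ with $D<k_0\leqslant V/D$. Hence, for all $\beta\in\mathbb R$ and $X,\lambda\in\mathbb R_+$,
\begin{equation}\label{minor}
\#\{n\in\mathbb Z:|n|\leqslant X,\ \|\alpha n-\beta\|\leqslant\lambda\}\ll\left(1+X/k_0\right)\left(1+k_0\lambda\right).
\end{equation}
We treat one piece at a time. In the field case, \eqref{minor} is the only property of $\alpha$ that we shall use. It is inherited by $\alpha/\nu$, so we may again take $\nu=1$.

In this subsection we dispose of the split case with $A\leqslant DV$. We replace $\omega(\arg v)$ by $\omega(\log(M^{1/2}/a))$ and apply Poisson summation in $b$. This gives
\[S=\sum_{a,l}\omega\Bigl(\log\frac{M^{1/2}}a\Bigr)\,\frac Va\,\widehat W\Bigl(V\Bigl(\frac la-\alpha\Bigr)\Bigr)\,e\Bigl(M\Bigl(\alpha-\frac la\Bigr)\Bigr)+O(1).\]
Here $\widehat W\ll Z$ and $\widehat W'\ll Z^2$, and only the points with $|\alpha a-l|\leqslant Z^2a/V$ matter. As $\alpha$ is minor, there are none unless $A\gg DZ^{-2}$. If $A\leqslant V/B$, then \eqref{minor} gives
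\[S\ll1+Z\,\frac VA\left(1+\frac A{k_0}\right)\left(1+\frac{k_0Z^2A}V\right)\ll\frac{Z^3V}B\ll\frac VZ.\]

Now let $V/B<A\leqslant DV$. Choose a reduced fraction $h_1/k_1$ with $k_1\leqslant\rho$ and $|k_1\alpha-h_1|\leqslant\rho^{-1}$. We sort the points by the value of $m=h_1a-k_1l$, which is $\ll\rho D^2$.

The line $m=0$ matters only if $|\alpha-h_1/k_1|\leqslant Z^2/V$, which forces $k_1>DZ^{-2}$. It therefore contributes $\ll Z^3V/D$.

On each of the other lines, we cover the relevant points by disjoint blocks of $\lfloor\rho^{9/10}\rfloor$ consecutive points. Along a block, $a$ varies by at most $\rho^{1.9}$, and $\alpha a-l$ by at most $\rho^{-1/10}$. So the blocks contain $O(VD^3)$ points in all, and on each block the amplitude is constant up to $O(D^{O(1)}\rho^{-1/10})$. The phase is $Mm/(k_1a)$ plus a constant. The second case of Lemma \ref{vdc} applies, with $\lambda_2=M|m|k_1A^{-3}$ and $\kappa=k_1/A$. These lines thus contribute $\ll VD^{O(1)}\rho^{-c}\ll V/Z$.

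In the split case we may henceforth assume that $A>DV$, so that $e^{|\theta|}\ll\rho/D$ near $J$.

\subsection{An equidistribution estimate}

Define linear maps $g_\theta$ and $g_\theta'$ from $K\otimes\mathbb R$ to $\mathbb R^2$ by
\[g_\theta v=\begin{pmatrix}\rho^{-1}\Im(ve^{-\iota\theta})\\\rho\,\Re(ve^{-\iota\theta})\end{pmatrix},\qquad g_\theta=\mathsf a\,g_\theta',\]
where we use the matrices
\[\mathsf a=\begin{pmatrix}D^{-1/2}&0\\0&D^{1/2}\end{pmatrix},\qquad\mathsf n(s)=\begin{pmatrix}1&0\\-\sigma s&1\end{pmatrix}.\]
Thus $g_\theta'$ is $g_\theta$ with $\rho$ replaced by $\rho D^{-1/2}$. By Taylor's formula,
\begin{equation}\label{shear}
g_{\theta+s/V}=\bigl(I+O(D^4V^{-2})\bigr)\,\mathsf n(s)\,g_\theta\qquad\text{for }|s|\leqslant D.
\end{equation}

For a plane lattice $\Lambda$, let $\hgt\Lambda$ be the reciprocal of the length of its shortest non-zero vector. All our lattices have covolume $\asymp1$. For $\theta$ within distance $1$ of $J$, and $\lambda\geqslant1$, we have
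\begin{equation}\label{heights}
\operatorname{meas}\{\theta:\hgt(g_\theta\OO)\geqslant\lambda\}\ll M^\eps\lambda^{-2},
\end{equation}
and the same holds for $g_\theta'$. Indeed, a non-zero $v\in\OO$ with $N(v)=0$ has
\begin{equation}\label{no-isotropic}
|g_\theta v|\gg D^{1/2}\qquad\text{and}\qquad|g_\theta'v|\gg D^{1/2}.
\end{equation}
So $0<|g_\theta v|\leqslant\lambda^{-1}$ implies $0<|N(v)|\leqslant(\rho/\lambda)^2$ and $|\Re(ve^{-\iota\theta})|\leqslant(\rho\lambda)^{-1}$, and Lemma \ref{measure} applies. The argument for $g_\theta'$ is the same.

Let $\gamma$ run over the bases $(e_1,e_2)$ of $\OO$, viewed as isomorphisms $\mathbb Z^2\to\OO$. We put
\[N_\gamma=\bigl(N(e_1),\Tr(e_1\bar e_2),N(e_2)\bigr)\in\mathbb Z^3,\]
and identify a symmetric matrix $T$ with the vector $(T_{11},T_{12},T_{22})$. Then $N(\gamma u)=N_\gamma\cdot uu^{\mathsf T}$, and $N_{\gamma\gamma'}\cdot T=N_\gamma\cdot\gamma'T\gamma'^{\mathsf T}$ for $\gamma'\in\mathrm{GL}(2,\mathbb Z)$.

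\begin{lemma}\label{equidistribution}
Let $U\geqslant2$. Let $\psi$ be a function on real $2\times2$ matrices which is supported on matrices of norm at most $U$, and whose supremum and Lipschitz constant are at most $U$. Let $T\neq0$ be a symmetric integer matrix of norm at most $U$. Then
\[\int_J\sum_\gamma\psi(g_\theta\gamma)\,e(\alpha N_\gamma\cdot T)\dd\theta\ll U^{O(1)}D^{-c}.\]
\end{lemma}

\paragraph{Proof.} In this proof $\lesssim$ hides factors $U^{O(1)}M^\eps$. A lattice of covolume $\asymp1$ has $\lesssim1$ bases of norm at most $U$. So the integrand is $\lesssim1$, and we may assume that $U$ is at most a small power of $D$. Let $E\leqslant D^{1/10}$ be another small power of $D$.

\emph{Reduction to a few trigonometric polynomials.} We replace $\theta$ by $\theta+sD/V$ and average over $s\in[0,1]$. By \eqref{shear}, we may then replace $g_{\theta+sD/V}$ by $\mathsf n(sD)g_\theta=\mathsf a\,\mathsf n(s)g_\theta'$. The total error is $\lesssim D/V$. By \eqref{heights} we may discard the $\theta$ with $\hgt(g_\theta'\OO)>E$, at a cost $\lesssim E^{-2}$. For the other $\theta$, choose a reduced basis $\gamma_\theta$, so that $\mathsf h_\theta=g_\theta'\gamma_\theta$ and its inverse have norm $O(E)$. The integrand is now $F_{\mathsf h_\theta}(\alpha N_{\gamma_\theta})$, where
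\[F_{\mathsf h}(\mathbf x)=\sum_{\gamma'\in\mathrm{GL}(2,\mathbb Z)}e\bigl(\mathbf x\cdot\gamma'T\gamma'^{\mathsf T}\bigr)\int_0^1\psi\bigl(\mathsf a\,\mathsf n(s)\,\mathsf h\gamma'\bigr)\dd s,\qquad\mathbf x\in\mathbb R^3/\mathbb Z^3.\]

Suppose that $\mathsf h'\mathsf h^{-1}=I+O(E^{-1})$. Then $\mathsf n(s)\mathsf h'\mathsf h^{-1}=\mathsf b\,\mathsf n(s')$ with $\mathsf b$ upper triangular, where $\mathsf b-I$, $s'-s$ and $\mathrm ds'/\mathrm ds-1$ are all $O(E^{-1})$. Since also $\mathsf a\mathsf b\mathsf a^{-1}=I+O(E^{-1})$, we get $F_{\mathsf h'}-F_{\mathsf h}\lesssim E^{-1}$. At this cost we may replace $\mathsf h_\theta$ by a member of a fixed set of $E^{O(1)}$ matrices.

\emph{The large values of one polynomial.} Fix $\mathsf h$, write $F_{\mathsf h}(\mathbf x)=\sum_\xi c_\xi e(\mathbf x\cdot\xi)$, and put $\zeta=\mathsf h\xi\mathsf h^{\mathsf T}$. If $s$ contributes to $c_\xi$, then $\mathsf a\,\mathsf n(s)\,\zeta\,\mathsf n(s)^{\mathsf T}\mathsf a\lesssim1$. That is,
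\begin{equation}\label{plank}
\zeta_{11}\lesssim D,\qquad\zeta_{12}-\sigma s\zeta_{11}\lesssim1,\qquad\zeta_{22}-2\sigma s\zeta_{12}+s^2\zeta_{11}\lesssim D^{-1}.
\end{equation}
The last condition confines $s$ to a set of measure $\lesssim(D|\zeta|)^{-1/2}$, and so $c_\xi\lesssim E(D|\xi|)^{-1/2}$. All frequencies satisfy $\det\xi=\det T$, so by the divisor bound there are $\lesssim X$ of them with $|\xi|\leqslant X$. Those with $|\zeta_{11}|\leqslant DE^{-6}$ have $|\xi|\lesssim DE^{-4}$, and therefore contribute $\lesssim E^{-1}$ to $F_{\mathsf h}$. Let $F^\sharp$ be the sum of the remaining terms.

Consider the terms of $F^\sharp$ in which $\zeta_{11}$ has a given sign and $|\zeta_{11}|\asymp X$. Let $\kappa=(UE)^CM^\eps D^{-1}$, with $C$ a large constant. By \eqref{plank}, the points $\pm\zeta/X$ lie within $\kappa^2$ of the cone of Theorem \ref{decoupling}, and $\zeta_{12}/\zeta_{11}=\sigma s+O(\kappa)$. So the terms for which this ratio lies in a given interval of length $\kappa$ have $\sum|c_\xi|\lesssim\kappa$. Mean values are unaffected by the linear substitution $\xi\mapsto\zeta$. Decoupling and summation over dyadic $X$ now give
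\[\|F^\sharp\|_6^6\lesssim E^{O(1)}D^{-3}.\]
Also $\nabla F^\sharp\lesssim E^2D$. Around each point where $|F^\sharp|>E^{-1}$, there is thus a cube of side $\gtrsim E^{-3}D^{-1}$ on which $|F^\sharp|>E^{-1}/2$. It follows that the set where $|F^\sharp|>E^{-1}$ can be covered by $\lesssim E^{O(1)}$ cubes of side $D^{-1}$.

\emph{Visits to one cube.} Let $e_1$ be the first vector of $\gamma_\theta$. As $|g_\theta'e_1|\ll E$, we see from \eqref{no-isotropic} that
\[0<|N(e_1)|\ll E^2V/D,\qquad\Re(e_1e^{-\iota\theta})\ll E(D/V)^{1/2}.\]
If $\alpha N_{\gamma_\theta}$ lies in a given cube of side $D^{-1}$, then \eqref{minor} leaves $O(E^2VD^{-2})$ possible values of $N(e_1)$. By Lemma \ref{measure}, these $\theta$ have measure
\[\ll M^\eps E(D/V)^{1/2}\,(E^2VD^{-2})^{1/2}=M^\eps E^2D^{-1/2}.\]

Summing over all cubes and all $\mathsf h$, we find that the integral is $\lesssim E^{-1}+E^{O(1)}D^{-1/2}$. This proves the lemma.

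\subsection{Curved arcs and the twelfth moment}

If $g_\theta v=(y,\rho^4+r)$, then
\[\frac{N(v)-M}V=2r-\sigma y^2+\frac{r^2}{V^2}.\]
We put $\Phi(y,r)=\phi(y/Y)\,W(2r-\sigma y^2)$, and for $x,\beta\in\mathbb R^2$ we define
\[G_\theta(x,\beta)=\sum_{v\in\OO}\Phi(g_\theta v-x)\,e\bigl(\alpha N(v)+\beta\cdot g_\theta v\bigr).\]
Let $G_\theta$ denote the value at $x_0=(0,\rho^4)$ and at the $\beta_0$ for which $\beta_0\cdot g_\theta v=\ell(v)$.

On the support of $\Phi(g_\theta v-x_0)$ we have $y=V(\arg v-\theta)+O(Y^3V^{-2})$. Hence
\[\frac VY\int_J\omega(\theta)\,\Phi(g_\theta v-x_0)\dd\theta=w(N(v))\,\omega(\arg v)+O(Y^6V^{-1}).\]
Only $O(M^\eps VZ)$ points $v$ are involved, and so
\[S=\frac VY\int_J\omega(\theta)\,G_\theta\dd\theta+O(D).\]
It remains to prove that
\begin{equation}\label{last}
\int_J|G_\theta|\dd\theta\ll Y/Z.
\end{equation}

For a lattice $\Lambda$, define $\mathfrak m(\Lambda)>0$ by
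\[\mathfrak m(\Lambda)^2=(\hgt\Lambda)^2+\frac1Y\sum_{|j|\leqslant3Y}\bigl(\hgt(\mathsf n(j)\Lambda)\bigr)^2.\]
Consider the points of any translate of $\Lambda$ in the band $|y|\leqslant2Y$, $|2r-\sigma y^2|\leqslant2Z$, and let $m_j$ of them have $j\leqslant y<j+1$. The map $\mathsf n(j)$ takes this part of the band into a box of size $1\times O(Z)$. Thus $m_j\ll Z\hgt(\mathsf n(j)\Lambda)$, and
\begin{equation}\label{occupation}
\sum_jm_j\ll YZ\,\mathfrak m(\Lambda),\qquad\sum_jm_j^2\ll YZ^2\,\mathfrak m(\Lambda)^2.
\end{equation}

Write $\Lambda_\theta=g_\theta\OO$. By \eqref{shear} and \eqref{heights} we have $\int_J\mathfrak m(\Lambda_\theta)^2\dd\theta\ll M^\eps$. By \eqref{occupation}, the $\theta$ with $\mathfrak m(\Lambda_\theta)>B$ contribute $\ll M^\eps YZ/B$ to \eqref{last}. Those with $|G_\theta|\leqslant Y/B$ contribute at most $Y/B$. Let $\mathcal S$ be the set of the remaining $\theta\in J$. On $\mathcal S$ we have $G_\theta\ll YZB$. So \eqref{last} will follow, for small $c_3$, from
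\begin{equation}\label{bad-set}
\operatorname{meas}\mathcal S\ll B^{O(1)}Y^{-1}.
\end{equation}

We prove this by comparing two bounds for
\[\mathcal M(\theta)=\int_{\mathbb R^2/\Lambda_\theta}\int_{\mathbb R^2/\Lambda_\theta^*}|G_\theta(x,\beta)|^{12}\dd\beta\dd x,\]
where $\Lambda_\theta^*$ is the dual lattice. The inner integral is periodic in $x$, because translating $v$ only shifts $\beta$ and multiplies the sum by a number of modulus one.

\paragraph{The lower bound.} Let $\theta\in\mathcal S$. Vary the two coordinates of $x_0$ by at most $B^{-3}Y^{-1}$ and $B^{-3}$, and those of $\beta_0$ by at most $B^{-3}Y^{-1}$ and $B^{-3}Y^{-2}$. Apart from a common factor of modulus one, each of the $O(YZB)$ terms changes by $O(ZB^{-3})$. The sum therefore remains at least $Y/(2B)$ in modulus. These boxes inject into the two tori, since $\hgt\Lambda_\theta^*\asymp\hgt\Lambda_\theta\leqslant B$. Hence
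\begin{equation}\label{lower}
\mathcal M(\theta)\gg Y^8B^{-24}\qquad\text{for }\theta\in\mathcal S.
\end{equation}

\paragraph{The upper bound.} Expanding the twelfth power and unfolding the integral over $x$, we find that $\mathcal M(\theta)$ is a constant multiple of
\[\sum_{\substack{\mathbf v\in\OO^{12},\ v_{12}=0\\\sum\epsilon_iv_i=0}}\Psi(g_\theta\mathbf v)\,e\Bigl(\alpha\sum_i\epsilon_iN(v_i)\Bigr),\qquad\Psi(x_1,\ldots,x_{12})=\int_{\mathbb R^2}\prod_{i=1}^{12}\Phi(x_i-x)\dd x.\]

Let $\mathcal K$ be the set of matrices $g_\theta\gamma$, where $\theta\in\mathcal S$ and $g_\theta\gamma$ is a reduced basis of $\Lambda_\theta$. These matrices have norm $O(B)$. Put
\[\psi_0(\mathsf h)=\max\{0,\ 1-Y^3\operatorname{dist}(\mathsf h,\mathcal K)\}.\]
A matrix $\mathsf h$ in the support of $\psi_0$ has the form $(I+O(BY^{-3}))\mathsf h_0$ with $\mathsf h_0\in\mathcal K$. Conjugation by $\mathsf n(j)$ enlarges the error to at most $O(B/Y)$, and so $\mathfrak m(\mathsf h\mathbb Z^2)\ll B$.

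We now estimate
\[\int_{\mathcal S}\mathcal M(\theta)\dd\theta\leqslant\int_J\sum_\gamma\psi_0(g_\theta\gamma)\,\mathcal M(\theta)\dd\theta.\]
In the term with a given $\gamma$, write $v_i=\gamma u_i$. The phase becomes $\alpha N_\gamma\cdot T$, where $T=\sum_i\epsilon_iu_iu_i^{\mathsf T}$. Only $Y^{O(1)}$ tuples $\mathbf u$ occur, and they have size $Y^{O(1)}$.

For each tuple with $T\neq0$, we apply Lemma \ref{equidistribution} with $\psi(\mathsf h)=\psi_0(\mathsf h)\Psi(\mathsf h\mathbf u)$ and $U=Y^{O(1)}$. Together these tuples contribute $\ll Y^{O(1)}D^{-c}\ll1$, provided that $c_2$ is small.

For the tuples with $T=0$, we fix $\theta$ and one of the $B^{O(1)}$ relevant bases $\gamma$, and fold the integral over $x$ back to the torus. The system of Lemma \ref{mean-value} is invariant under translations and invertible linear maps. So the result is bounded by the largest number of its solutions in a set $(\Lambda_\theta-x)\cap\operatorname{supp}\Phi$. By that lemma and \eqref{occupation}, this is
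\[\ll Y^{1+\eps}Z\,(YZ^2B^2)^6\ll B^{O(1)}Y^7.\]

Hence $\int_{\mathcal S}\mathcal M(\theta)\dd\theta\ll B^{O(1)}Y^7$. Together with \eqref{lower} this gives \eqref{bad-set}, and the proof of Theorem \ref{below} is complete.

\end{document}
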